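\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\vnew}{v_{\mathrm{new}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
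\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\smat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}

\title{The sup-norm problem for $\GL(2)$ in prime-power level
through multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assing and Toma proved that an $L^2$-normalised Hecke--Maa\ss{} newform of level
$N=p^{4n}$ and large eigenvalue $\lambda$ is bounded by
$O_{p,\epsilon}((N\lambda)^{5/24+\epsilon})$. We give a short proof, which also
removes the dependence on $p$. Its main step is a bound for the matrix
coefficient of the new-vector that follows from multiplicity one and a quadratic
congruence. This one bound serves both for amplification and for the Fourier
expansion. The proof needs no microlocal calculus, no classification of local
representations and no $p$-adic stationary phase.
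\end{abstract}

\tableofcontents

\section{Introduction}

To bound a newform of highly ramified level, one has to control two special
functions on $\GL_2(\Q_p)$. The matrix coefficient of the new-vector enters the
pretrace formula, and its Whittaker function governs the behaviour in the cusps.
Both are usually estimated by going through the classification of
representations and applying stationary phase to each family.

This note shows that the hybrid bound of Assing and Toma \cite{AT} can be proved
without either step. The uniqueness of the new-vector already determines how it
decomposes under a principal congruence subgroup. This gives enough decay of the
matrix coefficient, and the decay in turn controls the Whittaker function on
average over intervals.

After a sketch in Section~\ref{sec:sketch}, we construct the local test
functions in Sections~\ref{sec:arch} and~\ref{sec:padic}.
Sections~\ref{sec:global} to~\ref{sec:bound} carry out the amplification, and
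the appendix treats points high in a cusp. Beyond the basic theory of automorphic
forms, we quote Casselman's new-vector theorem, the Rankin--Selberg estimates of
Iwaniec and of Hoffstein and Lockhart, and the classical bound for the
$K$-Bessel function. Each is stated where it is used.

\subsection{The main theorem}

For a function $f$ on $\Gamma_0(N)\backslash\Hb$, let $\|f\|_2$ be its norm with
respect to the hyperbolic probability measure.

\begin{theorem}\label{th:main}
Let $p$ be an odd prime, $n\geq1$ and $N=p^{4n}$. Let $f$ be a cuspidal
Hecke--Maa\ss{} newform on $\Gamma_0(N)\backslash\Hb$ with trivial nebentypus
and Laplace eigenvalue $\lambda\geq 5/4$. Then
\[
  \|f\|_\infty\ll_\epsilon (N\lambda)^{\frac5{24}+\epsilon}\,\|f\|_2 .
\]
\end{theorem}

This contains \cite[Theorem~1.1]{AT}, where the constant may also depend on $p$.
Throughout we write
\[
  r=p^n,\qquad q=r^2,\qquad N=q^2,\qquad \lambda=\tfrac14+T^2,\qquad Q=qT,
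\]
with $T\geq1$, and we assume $\|f\|_2=1$. Since $Q^2\asymp N\lambda$, the claim
is that $\|f\|_\infty^2\ll Q^{5/6+\epsilon}$. Implied constants depend at most on
$\epsilon$, whose value may change from line to line. We put $e(x)=e^{2\pi ix}$.

\subsection{A short history and the sources of the argument}

The exponent $5/24$ in the spectral aspect is due to Iwaniec and Sarnak
\cite{IS}. For squarefree level, the first saving was found by Blomer and
Holowinsky \cite{BH}. Harcos and Templier \cite{HT} improved it, and Templier
\cite{Te} made their bound hybrid.

For square level the local bound is $N^{1/4+\epsilon}$, by work of Marshall
\cite{Ma} and Saha \cite{Sa}. Hu and Saha \cite{HS} lowered the exponent to
$5/24$ in the depth aspect on compact surfaces, and Assing and Toma \cite{AT}
obtained the hybrid bound on the modular curve. The proof in \cite{AT} uses the
microlocal calculus of Nelson and Venkatesh \cite{NV,Ne} at infinity, and
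separate constructions for supercuspidal and principal series representations at
$p$. It also imports two stationary phase analyses: that of \cite{HS} for matrix
coefficients and that of \cite{As} for Whittaker functions.

We keep the outline of these works. The balanced new-vector and the use of its
matrix coefficient as a test function come from \cite{Ma,Sa}. Trading the decay
of this function against congruences in the counting problem is the idea of
\cite{HS}, where it is also observed that less than the sharp decay suffices.
The archimedean kernel and the amplifier are variants of those in \cite{IS}, and
the divisor argument for square determinants is from \cite{HT}.

Section~\ref{sec:padic} is closest to \cite[Section~4]{AT}. There the new-vector
is expanded, case by case, in localised vectors constructed in earlier work of
Hu, Marshall, Nelson, Saha and others, and their overlaps are estimated through a
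quadratic congruence. Decomposing under an abelian congruence quotient goes back
at least to Howe \cite{Ho}. Assing and Toma also report an observation of Nelson
that their geometric method can be sharpened to give the bounds of \cite{HS}.
Thus the decay estimate in Proposition~\ref{pr:decay} is not itself the novelty.
What we add is its derivation from multiplicity one, its use in the cusps, a
shorter count, and a cut-off that loses no power of $p$.

\section{Sketch of the proof}\label{sec:sketch}

After a translation, $f$ is fixed at $p$ by the matrices that are diagonal modulo
$q$. The matrices congruent to $1$ modulo $r$ then act through an abelian group,
whose characters are indexed by $\Mat_2(\Z/r\Z)$. Multiplicity one forces the
new-vector to be spread evenly over one hyperbola of about $r$ characters. A
group element moves this hyperbola, and the matrix coefficient is at most the
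proportion of points that land back on it. For an element that is diagonal modulo
a divisor $L$ of $r$, and no further, this proportion is $O(L/r)$.

We insert the matrix coefficient into a pretrace inequality with an amplifier of
length $X$. Consider the matrices that move a point $z=x+iy$ by about $\delta$
and are diagonal to depth $L$. On them the normalised kernel is at most about
$\min(Q,Q^{1/2}L/\delta)$, while their weighted number is about
$X+(\delta/L)X^2(X^2+y)$. The factors $L/\delta$ and $\delta/L$ cancel, and the
square of the form is bounded by
\[
  Q/X+Q^{1/2}(X^2+y).
\]
With $X\asymp Q^{1/6}$ this is $Q^{5/6}$ as long as $y\leq Q^{1/3}$.

For larger $y$ we use the Fourier expansion. The squared Whittaker function at
$p$ defines a probability measure on $\Z/q\Z$ whose Fourier coefficients are
values of the same matrix coefficient. So it is equidistributed on intervals
longer than about $r$, exactly as in the P\'olya--Vinogradov inequality. This
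gives the bound $Q/y+Q^{1/2}$, which is more than enough.

\section{The archimedean test function}\label{sec:arch}

We recall the Selberg transform \cite[Section~1.8]{Iw02}. For even
$\eta\in C_c^\infty(\R)$, put
\begin{equation}\label{eq:selberg}
  k(\rho)=-\frac1{\sqrt2\,\pi}\int_\rho^\infty
  \frac{\eta'(s)\,ds}{\sqrt{\cosh s-\cosh\rho}} .
\end{equation}
Then $k(\dist(z,z'))$ is a smooth point-pair invariant, which acts on Laplace
eigenfunctions of eigenvalue $\frac14+t^2$ by the scalar
$\int\eta(s)e^{its}\,ds$. Convolution of the functions $\eta$ corresponds to
convolution of the kernels.

\begin{lemma}\label{lm:arch}
There is a point-pair invariant $k_T$, the convolution square of a real one,
which acts on eigenfunctions of eigenvalue $\frac14+T^2$ by a scalar $\gg1$,
vanishes for $\rho>1$, and satisfies
\[
  k_T(\rho)\ll T^{1/2}(\rho+1/T)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Fix a non-zero, even, smooth $\eta_0\geq0$ supported in $[-\frac12,\frac12]$. Put
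$\eta_1(s)=\eta_0(s)\cos(Ts)$ and define $k_T$ by \eqref{eq:selberg} with
$\eta=\eta_1*\eta_1$. The scalar is $(\int\eta_0(s)\cos^2(Ts)\,ds)^2\gg1$, and
the support condition is clear.

We have $\eta^{(j)}\ll T^j$ for $j\leq2$, and $\eta'(0)=0$. With $s_0=\rho+1/T$,
it follows that $\eta'(s)\ll\min(T,T^2s)\ll Ts/s_0$ for $s\geq\rho$. Also
$\cosh s-\cosh\rho\geq(s^2-\rho^2)/2$ and $s_0^2-\rho^2\asymp s_0/T$. Hence the
range $\rho\leq s\leq s_0$ of \eqref{eq:selberg} contributes
\[
  \ll\frac T{s_0}\int_\rho^{s_0}\frac{s\,ds}{\sqrt{s^2-\rho^2}}\ll(T/s_0)^{1/2}.
\]
In the range $s\geq s_0$ we integrate by parts. As the denominator is monotonic,
this range contributes $\ll(s_0^2-\rho^2)^{-1/2}\ll(T/s_0)^{1/2}$.
\end{proof}

\section{Non-archimedean localisation}\label{sec:padic}

Let $K=\GL_2(\Z_p)$, with its probability Haar measure, and write
$\ab(t)=\diag(t,1)$ and $\nb(b)=\smat1b01$. For $j\geq1$ we use the subgroups
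$K(p^j)=1+p^j\Mat_2(\Z_p)$, as well as $K_0(p^j)$ and $K_1(p^j)$, which consist
of the elements of $K$ with bottom row congruent to $(0,*)$ and $(0,1)$ modulo
$p^j$. Finally, let $H\subset K$ be the group of matrices that are diagonal
modulo $q$.

\subsection{New-vector theory}

Casselman's theorem \cite{Ca} states that, in an infinite-dimensional irreducible
smooth representation of $\GL_2(\Q_p)$ of conductor $p^a$, the
$K_1(p^j)$-fixed vectors form a space of dimension $\max(0,j-a+1)$.

Let $\pi$ be such a representation, unitary, with trivial central character and
conductor $N$. Let $\vnew$ be a unit vector fixed by $K_0(N)$, and put
\[
  v=\pi(\ab(q))\vnew,\qquad \Phi(g)=\langle\pi(g)v,v\rangle .
\]
We need two properties of $v$.
\begin{enumerate}
\item[(a)] It spans the space of $H$-fixed vectors, since
$H=\ab(q)K_0(N)\ab(q)^{-1}$.
\item[(b)] It is fixed by neither $\smat10{q/p}1$ nor $\smat1{q/p}01$, since each
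of these generates with $H$ a conjugate of $K_0(N/p)$.
\end{enumerate}
Let $U$ be the space of $K(q)$-fixed vectors. It contains $v$ and is stable under
$K$.

\begin{lemma}\label{lm:dim}
We have $\int_K|\Phi(g)|^2\,dg\geq1/((4n+1)q)$.
\end{lemma}

\begin{proof}
Let $V\subset U$ be the span of $\pi(K)v$. The projection of $v$ to each
irreducible summand of $V$ is non-zero and $H$-fixed, so $V$ is irreducible by
(a). By Schur orthogonality the integral equals $1/\dim V$.

Now split $U$ into eigenspaces for $\ab(\Z_p^\times)$, indexed by the characters
$\chi$ of $(\Z/q\Z)^\times$, and extend each $\chi$ to $\Q_p^\times$. In the
twist $\pi\otimes(\chi^{-1}\circ\det)$, the $\chi$-eigenspace is fixed by $K(q)$
and by $\ab(\Z_p^\times)$. These generate a group containing
$\ab(q)K_1(N)\ab(q)^{-1}$, so the eigenspace has dimension at most $4n+1$ by
Casselman's theorem. Thus $\dim V\leq\dim U\leq(4n+1)q$.
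\end{proof}

\subsection{Decay of the matrix coefficient}

Since $q=r^2$, the map $1+rS\mapsto S$ identifies $K(r)/K(q)$ with the additive
group $\Mat_2(\Z/r\Z)$. So $U$ is the orthogonal sum of the spaces
\[
  U_\xi=\{w\in U:\pi(1+rS)w=e(\tr(\xi S)/r)\,w\text{ for all }S\},
  \qquad\xi\in\Mat_2(\Z/r\Z),
\]
and $\pi(g)U_\xi=U_{g\xi g^{-1}}$ for $g\in K$. Write $v=\sum_\xi v_\xi$
accordingly, and let $\Xi=\{\xi:v_\xi\neq0\}$.

\begin{lemma}\label{lm:local}
There are units $\beta,\beta'$ modulo $r$ such that
\[
  \Xi=\left\{\begin{pmatrix}0&u\beta\\u^{-1}\beta'&0\end{pmatrix}:
  u\in(\Z/r\Z)^\times\right\},
\]
and $\|v_\xi\|^2=1/\#\Xi$ for all $\xi\in\Xi$.
\end{lemma}

\begin{proof}
For $h\in H$ we have $\pi(h)v_\xi=v_{h\xi h^{-1}}$. The sum of the $v_\xi$ over
any one $H$-orbit is therefore $H$-fixed. By (a), $\Xi$ is a single orbit, and so
all the non-zero $v_\xi$ have the same norm.

The vector $v$ is fixed by $1+rS$ for diagonal $S$, so every $\xi\in\Xi$ has zero
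diagonal. As $H$ reduces modulo $r$ to the diagonal group, the orbit has the
stated shape for some $\beta,\beta'$. Finally, $\smat10{q/p}1$ acts on $U_\xi$ by
$e(\xi_{12}/p)$. If $p\mid\beta$, this matrix would fix $v$, contrary to (b). In
the same way $p\nmid\beta'$.
\end{proof}

\begin{prop}\label{pr:decay}
If $g=\smat abcd\in K$ is not antidiagonal modulo $p$, then
\[
  |\Phi(g)|\leq3\gcd(b,c,r)/r .
\]
\end{prop}

\begin{proof}
By orthogonality and Lemma~\ref{lm:local},
\[
  |\Phi(g)|=\Big|\sum_{\xi\in\Xi}\langle\pi(g)v_\xi,v_{g\xi g^{-1}}\rangle\Big|
  \leq\frac{\#\{\xi\in\Xi:g\xi g^{-1}\in\Xi\}}{\#\Xi}.
\]
If $g\xi g^{-1}\in\Xi$, then its top-left entry vanishes. In terms of the
parameter $u$, this says that
\[
  ac\beta\,u^2\equiv bd\beta'\pmod r .
\]
Put $L=\gcd(ac,bd,r)$. We claim that there are at most $2L$ solutions in units.
This is trivial if $L=r$. Otherwise, divide the congruence by $L$. One of the two
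coefficients is then a unit, so there is no solution unless both are. In that
case $u$ lies in at most two classes modulo $r/L$, because $p$ is odd.

If $L>1$, the hypothesis on $g$ forces $a$ and $d$ to be units. So
$L\leq\gcd(b,c,r)$ in all cases. It remains to note that $\#\Xi\geq2r/3$.
\end{proof}

\subsection{The test function}

Call a function on a group \emph{positive} if it acts by a positive semidefinite
operator in every unitary representation. We view functions on $K$ that are
invariant under scalars as functions on $\PGL_2(\Q_p)$ supported on
$\PGL_2(\Z_p)$.

\begin{lemma}\label{lm:padic}
There is a positive function $F_p$ on $\PGL_2(\Z_p)$ such that
$\pi(F_p)v=c_pv$ with $c_p\gg q^{-1-\epsilon}$, and
\[
  \left|F_p\smat abcd\right|\leq6\gcd(b,c,r)/r
  \qquad\text{for all }\smat abcd\in K.
\]
\end{lemma}

\begin{proof}
In the permutation representation of $K$ on $\mathbb P^1(\mathbb F_p)$, let
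$\theta(g)=\langle g\mathbf e,\mathbf e\rangle$ be the matrix coefficient of the
unit vector $\mathbf e=(\mathbf 1_{\{0\}}-\mathbf 1_{\{\infty\}})/\sqrt2$. Put
\[
  F_p=\overline\Phi\cdot(1+\theta).
\]
If $g$ is antidiagonal modulo $p$, it swaps $0$ and $\infty$, so $\theta(g)=-1$
and $F_p(g)=0$. For all other $g$, the upper bound follows from
Proposition~\ref{pr:decay}.

Conjugates, sums and products of diagonal matrix coefficients of $K$ are again
diagonal matrix coefficients. The integral of any such function is non-negative,
being the squared norm of a projection to the invariant vectors. Applied to
$F_p(g)\langle gx,x\rangle$, for $x$ in any unitary representation, this shows
that $F_p$ is positive. Since $F_p$ is left $H$-invariant, (a) gives
$\pi(F_p)v=c_pv$, where
\[
  c_p=\int_K|\Phi|^2(1+\theta)\geq\int_K|\Phi|^2
\]
by the same principle. Now apply Lemma~\ref{lm:dim}.
\end{proof}

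\section{Global framework}\label{sec:global}

Let $G=\PGL_2$. We give each $G(\Z_l)$ volume one and use on $G(\R)$ the measure
that induces $y^{-2}\,dx\,dy$ on $\Hb$. The volume of $G(\Q)\backslash G(\A)$ is
then an absolute constant. For the adelic description of newforms we refer to
\cite[Chapter~3]{Bu}.

The form $f$ generates a cuspidal automorphic representation, whose component at
$p$ is a representation $\pi$ as in Section~\ref{sec:padic}. For $w\in\pi$, let
$\varphi_w$ be the automorphic form that has component $w$ at $p$ and is
spherical at all other places, scaled so that $\varphi_{\vnew}$ is the adelic
lift of $f$. Put $\varphi=\varphi_v$. This is a right translate of the lift of
$f$, so $\|\varphi\|_\infty=\|f\|_\infty$ and $\|\varphi\|_2\asymp1$.

For $z=x+iy$, let $g_z=\smat yx01\in G(\R)$. By strong approximation and
reduction theory for $\SL_2(\Z)$, it suffices to bound $\varphi(g)$ at the points
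\begin{equation}\label{eq:domain}
  g=g_z\sigma,\qquad y\geq\sqrt3/2,\qquad\sigma\in K .
\end{equation}
We fix such a point for the rest of the paper.

Suppose that $F\in C_c^\infty(G(\A))$ is positive and acts on $\varphi$ by the
scalar $c_F$. Subtracting $c_F$ times the projection onto $\varphi$ leaves a
positive operator on $L^2(G(\Q)\backslash G(\A))$. Its kernel is continuous,
hence non-negative on the diagonal. This is the pretrace inequality
\begin{equation}\label{eq:pretrace}
  c_F\,|\varphi(g)|^2\ll\sum_{\gamma\in G(\Q)}F(g^{-1}\gamma g).
\end{equation}

\section{Amplification and counting}\label{sec:amp}

\subsection{The amplifier}

For $p\nmid m$, let $\kappa_m$ be the normalised Hecke operator on the finite
places other than $p$. It is $m^{-1/2}$ times the characteristic function of the
classes of integral matrices whose determinant is $m$ times a unit. It is
self-adjoint, acts on $\varphi$ by the real number $\lambda_f(m)$, and satisfies
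$\kappa_m*\kappa_{m'}=\sum_{d\mid(m,m')}\kappa_{mm'/d^2}$.

Let $X\geq6$. For every prime $l\neq p$, the relation
$\lambda_f(l)^2-\lambda_f(l^2)=1$ shows that $|\lambda_f(l)|\geq\frac12$ or
$|\lambda_f(l^2)|\geq\frac12$. So there are $j\in\{1,2\}$ and a set $\Pc$ of
$\gg X/\log X$ primes $l\neq p$ in $[X,2X]$ with $|\lambda_f(l^j)|\geq\frac12$.
Put
\[
  \Ac=\sum_{l\in\Pc}\sgn(\lambda_f(l^j))\,\kappa_{l^j},\qquad
  \Ac*\Ac=\sum_ma_m\kappa_m .
\]
Then $\Ac*\Ac$ is positive and acts on $\varphi$ by a scalar
$\gg X^{2-\epsilon}$. By the Hecke relations, $a_1\ll X$ and $|a_m|\leq2$ for
$m>1$. Moreover, $a_m=0$ unless
\begin{equation}\label{eq:support}
  m=1,\quad\text{or}\quad X^2\leq m\leq4X^2,\quad\text{or}\quad
  m\text{ is a square in }[X^4,16X^4].
\end{equation}

\subsection{Counting results}

Fix $0<\delta\leq1$ and a divisor $L$ of $r$. For $Y\geq1$, let $\Mc(Y)$ be the
set of $\gamma\in\Mat_2(\Z)$ such that
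\[
  0<\det\gamma\leq Y^2,\qquad\dist(\gamma z,z)\leq\delta,\qquad
  \sigma^{-1}\gamma\sigma\text{ is diagonal modulo }L .
\]
Let $\Mc^\square(Y)$ be the subset on which $\det\gamma$ is a square.

\begin{lemma}\label{lm:count}
With $E(Y)=1+\frac\delta LY(Y+y)$, we have
\[
  \#\Mc(Y)\ll Y^2E(Y)\qquad\text{and}\qquad
  \#\Mc^\square(Y)\ll Y^{1+\epsilon}E(Y).
\]
\end{lemma}

\begin{proof}
A matrix $\gamma=\smat abcd$ is determined by its trace $t$ and the triple
$(c,A,b)$, where $A=a-d$. Its discriminant $D=t^2-4\det\gamma=A^2+4bc$ depends
only on the triple. Let $\gamma\in\Mc(Y)$. By the Cartan decomposition,
\[
  \begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}:=g_z^{-1}\gamma g_z
  =\begin{pmatrix}a-cx&(b+Ax-cx^2)/y\\cy&d+cx\end{pmatrix}
\]
lies in $\sqrt{\det\gamma}\,(\SO(2)+O(\delta))$. So its entries are $O(Y)$, and
$a'-d'$ and $b'+c'$ are $O(\delta Y)$. That is, $t\ll Y$ and
\begin{equation}\label{eq:box}
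  c\ll Y/y,\qquad A-2cx\ll\delta Y,\qquad b+Ax-cx^2+cy^2\ll\delta Yy .
\end{equation}

\emph{All triples.} Let $(c_0,A_0,b_0)$ be the triple of
$\sigma\diag(1,0)\sigma^{-1}$. The condition at $p$ gives
$(c,A,b)\equiv\nu\,(c_0,A_0,b_0)\pmod L$ for some $\nu$. Put $s=\gcd(c_0,L)$.
Then $s\mid c$, and $c$ determines $\nu$, hence $A$, modulo $L/s$. Since
$A_0^2+4b_0c_0=1$, one of $c_0$ and $A_0$ is a unit. So the pair $(c,A)$
determines $\nu$, hence $b$, modulo $L$. Choosing $c$, $A$ and $b$ in turn in
\eqref{eq:box}, we find that the number of triples is
\[
  \ll\Big(1+\frac Y{sy}\Big)\Big(1+\frac{s\delta Y}L\Big)
     \Big(1+\frac{\delta Yy}L\Big)
  \ll\Big(Y+\frac{\delta Y^2}{Ly}\Big)\Big(1+\frac{\delta Yy}L\Big)\ll YE(Y).
\]
There are $O(Y)$ traces, and the first bound follows.

\emph{Triples with $D=0$.} The off-diagonal entries of
$\sigma^{-1}\gamma\sigma$ are divisible by $L$, so $D=0$ forces the difference of
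its diagonal entries to be divisible by $L$ too. Thus $\gamma$ is scalar modulo
$L$, and $L$ divides $c$, $A$ and $b$. At infinity, $D=0$ reads
$(b'-c')^2=(a'-d')^2+(b'+c')^2$, whence $cy=c'\ll\delta Y$. If $c\neq0$, then
$(c,A)$ determines $b$, which leaves $O((1+\delta Y/L)^2)$ triples. If $c=0$,
then $A=0$, which leaves $O(1+\delta Yy/L)$ triples. In total there are
$O(E(Y))$.

\emph{Square determinants.} If $\det\gamma=k^2$, then $D=(t-2k)(t+2k)\ll Y^2$. By
the divisor bound, each of the $O(YE(Y))$ triples with $D\neq0$ admits
$O(Y^\epsilon)$ traces. Each of the $O(E(Y))$ triples with $D=0$ admits $O(Y)$
traces. This proves the second bound.
\end{proof}

\section{The global bound}\label{sec:bound}

\begin{prop}\label{pr:amp}
For $g$ as in \eqref{eq:domain}, we have
$|\varphi(g)|^2\ll Q^\epsilon(Q^{5/6}+Q^{1/2}y)$.
\end{prop}

\begin{proof}
Let $F_\infty(h)=k_T(\dist(hi,i))$ on $\PSL_2(\R)$, extended by zero to $G(\R)$,
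and take $X=6Q^{1/6}$. The function $F=F_\infty\otimes F_p\otimes(\Ac*\Ac)$ is
positive. By Lemmas~\ref{lm:arch} and~\ref{lm:padic}, it acts on $\varphi$ by a
scalar $\gg Q^{-\epsilon}X^2/q$. The elements of $G(\Q)$ that contribute to the
term $\kappa_m$ in \eqref{eq:pretrace} are represented by integral matrices of
determinant $m$. Therefore
\[
  |\varphi(g)|^2\ll\frac{Q^\epsilon q}{X^2}\sum_m\frac{|a_m|}{\sqrt m}
  \sum_{\substack{\gamma\in\Mat_2(\Z)\\\det\gamma=m}}
  |k_T(\dist(\gamma z,z))|\,|F_p(\sigma^{-1}\gamma\sigma)| .
\]
Let $\delta$ run over the powers of $2$ in $(1/(2T),1]$, and let $L$ run over the
divisors of $r$. There are $O(Q^\epsilon)$ pairs $(\delta,L)$. The same two
lemmas give
\[
  k_T(\rho)\ll\sum_{\delta\geq\rho}(T/\delta)^{1/2},\qquad
  F_p(h)\ll\sum_{L\,:\,h\text{ is diagonal mod }L}L/r .
\]
For each pair, \eqref{eq:support} and Lemma~\ref{lm:count} bound the weighted
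number of matrices by a constant times
\[
  X\,\#\Mc(1)+\frac{\#\Mc(2X)}X+\frac{\#\Mc^\square(4X^2)}{X^2}
  \ll X^\epsilon\Big(X+\frac\delta LX^2(X^2+y)\Big).
\]
Since $q/r=r$, we arrive at
\[
  |\varphi(g)|^2\ll Q^\epsilon\max_{\delta,L}\;rL\,(T/\delta)^{1/2}
  \Big(\frac1X+\frac\delta L(X^2+y)\Big).
\]
Here $rL(T/\delta)^{1/2}\ll Q$ and $r(T\delta)^{1/2}\leq Q^{1/2}$. So the
right-hand side is $\ll Q^\epsilon(Q/X+Q^{1/2}(X^2+y))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Use Proposition~\ref{pr:amp} if $y\leq Q^{1/3}$, and
Proposition~\ref{pr:fourier} below if $y>Q^{1/3}$. In both cases
$|\varphi(g)|^2\ll Q^{5/6+\epsilon}$. Hence
$\|f\|_\infty\ll Q^{5/12+\epsilon}\ll(N\lambda)^{5/24+\epsilon}$.
\end{proof}

\appendix

\section{Bounds via the Fourier expansion}

It remains to prove the following estimate.

\begin{prop}\label{pr:fourier}
For $g$ as in \eqref{eq:domain}, we have
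$|\varphi(g)|^2\ll Q^\epsilon(Q/y+Q^{1/2})$.
\end{prop}

We first recall the Kirillov model $w\mapsto W_w$ of $\pi$; see
\cite[Section~2]{JL} and \cite{Sc}. Let $\psi$ be the character of $\Q_p$ that is
trivial on $\Z_p$ and equals $e(-t)$ for $t\in\Z[1/p]$. The $W_w$ are functions
on $\Q_p^\times$, with
\[
  W_{\pi(\nb(b)\ab(u))w}(t)=\psi(bt)\,W_w(ut).
\]
As $\pi$ has trivial central character and $p^2\mid N$, we may normalise
$W_{\vnew}$ to be the characteristic function of $\Z_p^\times$. Then
$w\mapsto W_w$ is an isometry into $L^2(\Q_p^\times,d^\times t)$, where
$\Z_p^\times$ has volume one.

Put $w=\pi(\sigma)v$ and $W=W_w$, so that $\varphi(g)=\varphi_w(g_z)$. Since $w$
is fixed by $K(q)$, the function $W$ is supported on $q^{-1}\Z_p$ and is
invariant under multiplication by $1+q\Z_p$.

\begin{lemma}\label{lm:interval}
For every interval $I\subset\R$ of length $M$, we have
\[
  \sum_{0\neq m\in I\cap\Z}|W(m/q)|^2\ll M+r\log^2q .
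\]
\end{lemma}

\begin{proof}
For $m\in\Z$, put $\mu(m)=\int_{m/q+\Z_p}|W(t)|^2\,d^\times t$. If $m\neq0$, the
domain of integration contains the set $(m/q)(1+q\Z_p)$, which has volume at
least $1/q$ and on which $W$ is constant. So $|W(m/q)|^2\leq q\,\mu(m)$.

The function $\mu$ has period $q$, and its Fourier coefficients are
\[
  \hat\mu(b)=\sum_{m\bmod q}\mu(m)\,e(-bm/q)
  =\langle\pi(\nb(b))w,w\rangle=\Phi(\sigma^{-1}\nb(b)\sigma).
\]
The matrix $\sigma^{-1}\nb(b)\sigma$ has trace $2$, so it is not antidiagonal
modulo $p$. It equals $1+bS$, where $S$ is nilpotent and non-zero modulo $p$, so
that $S$ has a unit off the diagonal. Proposition~\ref{pr:decay} therefore gives
$|\hat\mu(b)|\leq3\gcd(b,r)/r$. By Fourier inversion,
\begin{align*}
  q\sum_{m\in I\cap\Z}\mu(m)
  &=\sum_{|b|<q/2}\hat\mu(b)\sum_{m\in I\cap\Z}e(bm/q)\\
  &\ll M+1+\sum_{0<b<q/2}\frac{\gcd(b,r)}r\cdot\frac qb\ll M+r\log^2q .
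  \qedhere
\end{align*}
\end{proof}

We also need two standard inputs. Let $c_f$ be the coefficient of
$\sqrt y\,K_{iT}(2\pi y)e(x)$ in the Fourier expansion of $f$. With our
normalisation of $\|f\|_2$, the estimates of Hoffstein and Lockhart \cite{HL} and
of Iwaniec \cite{Iw90} (see also \cite[Section~2]{HM}) state that
\begin{equation}\label{eq:RS}
  |c_f|^2\ll Q^\epsilon e^{\pi T},\qquad
  \sum_{1\leq m\leq M}\lambda_f(m)^2\ll M(MQ)^\epsilon\quad(M\geq1).
\end{equation}
Next, put $B(s)=Te^{\pi T}K_{iT}(Ts)^2$. The uniform asymptotics of the Bessel
function \cite{Ba,BST} give
\begin{equation}\label{eq:bessel}
  B(s)\ll\min(T^{1/3},|s-1|^{-1/2})\qquad(0<s\leq2).
\end{equation}
For $s\geq2$, the bound $|K_{iT}(Ts)|\leq K_0(Ts)\ll e^{-Ts}$ gives
$B(s)\ll s^{-4}$.

\begin{proof}[Proof of Proposition~\ref{pr:fourier}]
Write each integer $m\neq0$ as $\pm p^jm'$ with $m'>0$ prime to $p$, and put
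$\alpha(m)=p^{j/2}\lambda_f(m')$. The Whittaker expansion
\cite[Section~3.5]{Bu} of $\varphi_w$ is
\[
  \varphi(g)=c_f\sqrt{y/q}\,\sum_{m\neq0}\pm\,\alpha(m)\,W(m/q)\,
  K_{iT}(2\pi|m|y/q)\,e(mx/q),
\]
where the sign depends only on the sign of $m$ and the parity of $f$. Put
$R=Q/(2\pi y)$ and $s_m=|m|/R$. By \eqref{eq:RS} and Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
  |\varphi(g)|^2\ll\frac{Q^\epsilon}R
  \Big(\sum_{m\neq0}\frac{\alpha(m)^2}{(1+s_m)^2}\Big)
  \Big(\sum_{m\neq0}|W(m/q)|^2(1+s_m)^2B(s_m)\Big).
\end{equation}
Applying \eqref{eq:RS} for each $j$ gives
$\sum_{0<|m|\leq M}\alpha(m)^2\ll M(MQ)^\epsilon$ for all $M>0$, the sum being
empty if $M<1$. By dyadic summation, the first sum in \eqref{eq:CS} is
$\ll RQ^\epsilon$.

For the second sum, let $\Delta$ run over the numbers $2^iT^{-2/3}$ with
$i\geq0$. The bounds for $B$ imply that
\[
  (1+s)^2B(s)\ll\sum_{\Delta\geq|s-1|}\min(\Delta^{-1/2},\Delta^{-2}).
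\]
The condition $|s_m-1|\leq\Delta$ confines $m$ to two intervals of length
$2\Delta R$. By Lemma~\ref{lm:interval}, the second sum in \eqref{eq:CS} is thus
\[
  \ll\sum_\Delta\min(\Delta^{-1/2},\Delta^{-2})\,(\Delta R+r\log^2q)
  \ll R+rT^{1/3}\log^2q .
\]
Since $R\ll Q/y$ and $rT^{1/3}\leq Q^{1/2}$, the proposition follows.
\end{proof}

\end{document}
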